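\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\irn}{\int_{\rn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\hJ}{\widehat J}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\weakto}{\rightharpoonup}

\title[Schr\"odinger systems with $L^2$-bounds: the optimal range of masses]{Ground states of Schr\"odinger systems with prescribed $L^2$-bounds: the optimal range of masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

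\begin{document}

\begin{abstract}
We study the system
\[
-\Delta u_i+\lambda_iu_i=\partial_iG(u)\ \text{ in }\rn,\qquad \irn|u_i|^2\,dx\le\rho_i^2,\qquad i\in\{1,\dots,K\},
\]
where $N\ge3$, the numbers $\rho_i>0$ are given, and the growth of $G\ge0$ lies between the $L^2$-critical and the Sobolev-critical one, both included. Under a non-strict monotonicity condition we prove that a ground state of positive energy exists if and only if $\kappa(\rho)<1$, where $\kappa(\rho)$ is a Gagliardo--Nirenberg constant determined by the $L^2$-critical part of $G$. In the Sobolev-critical case nothing is assumed about the energy level, and critical couplings are allowed. This improves a theorem of Mederski and Schino. An example shows that, without the monotonicity condition, ground states can fail to exist for every $\rho$. For cooperative systems we nevertheless obtain a nontrivial constrained critical point without that condition.
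\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

Standing waves of $K$ coupled nonlinear Schr\"odinger equations, which occur in models of Bose--Einstein mixtures and of optical beams, are described by elliptic systems of gradient type. In these models one controls the $L^2$-norms of the components, whereas the frequencies are not known in advance. Given $N\ge3$, $K\ge1$, $\rho\in(0,\infty)^K$, and $G\in\cC^1(\R^K)$, we are thus led to the problem
\begin{equation}\label{eq:P}
\begin{cases}
-\Delta u_i+\lambda_iu_i=\partial_iG(u)\quad\text{in }\rn,\\
\irn|u_i|^2\,dx\le\rho_i^2,
\end{cases}
\qquad i\in\{1,\dots,K\},
\end{equation}
for the unknown $(\lambda,u)\in\R^K\times H^1(\rn)^K$. A solution is \emph{normalized} if all the $L^2$-bounds are equalities.

We write $|\cdot|_p$ for the $L^p$-norm and set $2_N:=2+\frac4N$, $2^*:=\frac{2N}{N-2}$, $g:=\nabla G$, $H(u):=\langle g(u),u\rangle-2G(u)$, and $s\star u:=s^{N/2}u(s\,\cdot)$. Let
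\begin{gather*}
J(u):=\frac12|\nabla u|_2^2-\irn G(u)\,dx,\qquad M(u):=|\nabla u|_2^2-\frac N2\irn H(u)\,dx,\\
\cD=\cD(\rho):=\{u\in H^1(\rn)^K:|u_i|_2\le\rho_i\text{ for all }i\},\\
\cM:=\{u\in H^1(\rn)^K\setminus\{0\}:M(u)=0\},\qquad c=c(\rho):=\inf_{\cM\cap\cD}J.
\end{gather*}
The equations are understood in the sense of distributions. It is standard that, under the growth conditions below, solutions lie in $W^{2,q}_{\rm loc}(\rn)^K$ for all $q<\infty$, are of class $\cC^2$ if they are radial, and satisfy the Nehari and Poho\v zaev identities
\begin{equation}\label{eq:NP}
|\nabla u|_2^2+\Lambda=\irn\langle g(u),u\rangle\,dx,\qquad
\frac1{2^*}|\nabla u|_2^2+\frac\Lambda2=\irn G(u)\,dx,
\end{equation}
where $\Lambda:=\sum_i\lambda_i|u_i|_2^2$; see \cite{BerLions,BL84}. Hence all nontrivial solutions belong to $\cM\cap\cD$. A \emph{ground state} is a nontrivial solution to \eqref{eq:P} whose energy $J$ is the least among all nontrivial solutions. The solutions we construct are critical points of $J$ constrained to $\cD$, that is, they also satisfy
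\begin{equation}\label{eq:KKT}
\lambda_i\ge0\quad\text{and}\quad\lambda_i\bigl(\rho_i^2-|u_i|_2^2\bigr)=0\qquad\text{for all }i.
\end{equation}
We denote by $S$ and $C_N$ the optimal constants in the inequalities
\begin{equation}\label{eq:GN}
S|u|_{2^*}^2\le|\nabla u|_2^2,\qquad |u|_{2_N}^{2_N}\le C_N|u|_2^{4/N}|\nabla u|_2^2,
\end{equation}
which hold for scalar and vector-valued functions alike.

The variational study of the $L^2$-supercritical regime began with Jeanjean \cite{Jeanjean}. Jeanjean and Lu \cite{JL} replaced his Ambrosetti--Rabinowitz condition with the strict monotonicity of $H(u)/|u|^{2_N}$, and Bieganowski and Mederski \cite{BM} introduced the minimization over $\cM\cap\cD$. These papers concern $K=1$. Mederski and Schino \cite{MS} extended the last method to systems with
\[
G(u)=\wt G(u)+\frac1{2^*}\sum_{i=1}^K\theta_i|u_i|^{2^*},\qquad\theta=0\ \text{ or }\ \theta\in(0,\infty)^K.
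\]
With $\wt H(u):=\langle\nabla\wt G(u),u\rangle-2\wt G(u)$, their hypotheses are:
\begin{itemize}
\item[(A0)] $\wt G,\wt H\in\cC^1$ and $|\nabla\wt H(u)|\le C(|u|+|u|^{2^*-1})$;
\item[(A1)] $\eta:=\limsup_{u\to0}G(u)/|u|^{2_N}<\infty$;
\item[(A2)] $\liminf_{|u|\to\infty}\wt G(u)/|u|^{2_N}$ is positive, and infinite if $\theta=0$;
\item[(A3)] $\wt G(u)=o(|u|^{2^*})$ as $|u|\to\infty$;
\item[(A4)] $\langle\nabla\wt H(u),u\rangle\ge2_N\wt H(u)$;
\item[(A5)] $\frac4N\wt G\le\wt H\le(2^*-2)\wt G$.
\end{itemize}
Their main result \cite[Theorem 1.1]{MS} states that $c$ is attained if
\begin{equation}\label{eq:MS1}
2^*\eta\,C_N|\rho|^{4/N}<1
\end{equation}
and, when $\theta\ne0$,
\begin{equation}\label{eq:MS2}
c<\frac1NS^{N/2}\sum_{i=1}^K\theta_i^{1-N/2}.
\end{equation}
Under a strict form of (A4) the minimizer is a ground state. They verify \eqref{eq:MS2} under conditions which, for $N=3$, restrict $\wt G$, $\theta$, or $\rho$.

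More is known in special cases. For $K=1$ and $\theta=0$, Bieganowski, Mederski, and Schino \cite{BMS} replaced the factor $2^*$ in \eqref{eq:MS1} with $2$. For $K=1$ and a sum of two powers, existence is due to Soave \cite{Soave,SoaveCrit}, and in the Sobolev-critical case Wei and Wu \cite{WeiWu} determined the exact range of masses. Liu and Chang \cite{LiuChang} treat general scalar Sobolev-critical nonlinearities that have $\eta=0$ and dominate a large multiple of a power. Two-component systems with pure powers and a Sobolev-critical coupling are studied in \cite{BLZ,LLZ}. For $K\ge2$ and general $G$ we know of no improvement of \eqref{eq:MS1} or \eqref{eq:MS2}.

In this paper we replace \eqref{eq:MS1} with a necessary and sufficient condition, and we remove both \eqref{eq:MS2} and the strictness in (A4). We work with the following larger class of nonlinearities.
\begin{itemize}
\item[(G0)] $G\in\cC^1(\R^K)$, $G\ge0$, $G\not\equiv0$, $G(u)=o(|u|^2)$ as $u\to0$, and $|g(u)|\le C(1+|u|^{2^*-1})$.
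\item[(G1)] For every $u$, the function $t\mapsto H(tu)/t^{2_N}$ is nondecreasing on $(0,\infty)$.
\item[(G2)] If $G(u)>0$, then $G(tu)/t^{2_N}\to\infty$ as $t\to\infty$.
\item[(G3)] The limit $G_\infty(u):=\lim_{t\to\infty}G(tu)/t^{2^*}$ exists for every $u$. If
\[
\Theta:=2^*\max_{|u|=1}G_\infty(u)>0,
\]
then for some maximum point $e$ the function $t\mapsto G(te)-G_\infty(te)$ is nonnegative and not identically zero on $(0,\infty)$.
\end{itemize}
By the bound on $g$, the convergence in (G3) is locally uniform. Thus $G_\infty$ is continuous and $G-G_\infty=o(|u|^{2^*})$ at infinity. We put
\[
c_\infty:=\frac1NS^{N/2}\Theta^{1-N/2}\ \text{ if }\Theta>0,\qquad c_\infty:=\infty\ \text{ if }\Theta=0.
\]
Conditions (A0)--(A5) imply (G0)--(G3). Indeed, (A4) gives (G1), (A2) gives (G2), and (A2), (A3), (A5) give (G3) because $\wt G>0$ away from the origin. The bound on $g$ follows by differentiating $G(tu)/t^2-G(u)=\int_1^tH(\tau u)\tau^{-3}\,d\tau$ with respect to $u$.

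We shall see that (G0) and (G1) yield $H\ge\frac4NG$, which means that $G(tu)/t^{2_N}$ is nondecreasing in $t$. Whenever this holds, we can define
\[
G_0(u):=\lim_{t\to0^+}\frac{G(tu)}{t^{2_N}},\qquad
\kappa(\rho):=\sup_{u\in\cD(\rho)\setminus\{0\}}\frac{2\irn G_0(u)\,dx}{|\nabla u|_2^2}.
\]
Finally, we call $G$ \emph{cooperative} if it is even in each variable and, on $[0,\infty)^K$, $\partial_iG$ is nondecreasing in $u_j$ for all $j\ne i$. Our main result is the following.

\begin{Th}\label{th:main}
Suppose that (G0)--(G3) hold.

(a) If $\kappa(\rho)<1$, then $0<c<c_\infty$ and \eqref{eq:P} has a ground state $(\lambda,u)$ that satisfies $J(u)=c$ and \eqref{eq:KKT}. If $G$ is cooperative, then $u$ can be chosen of class $\cC^2$ with radial, nonnegative, and radially nonincreasing components.

(b) If $\kappa(\rho)\ge1$, then $c=0$ and \eqref{eq:P} has solutions of arbitrarily small positive energy. If, in addition, $H(u)>\frac4NG(u)$ for all small $u\ne0$, then $c$ is not attained and \eqref{eq:P} has no ground state.

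In particular, a ground state of positive energy exists if and only if $\kappa(\rho)<1$.
\end{Th}

The additional condition in (b) excludes only those $G$ that coincide with $G_0$ on a segment issuing from the origin. Since $\kappa(\rho)\le2\eta\,C_N|\rho|^{4/N}$, condition \eqref{eq:MS1} forces $\kappa(\rho)<\frac{N-2}N$. For systems the gain is more than a constant factor. Consider, for instance,
\[
G(u)=\sum_{i=1}^K\Bigl(\eta_i|u_i|^{2_N}+b_i|u_i|^{p_i}+\frac{\theta_i}{2^*}|u_i|^{2^*}\Bigr)+\sum_{j=1}^m\beta_j\prod_{i=1}^K|u_i|^{r_{i,j}}
\]
with $b_i>0$, $\eta_i,\theta_i,\beta_j\ge0$, $2_N<p_i<2^*$, $r_{i,j}\in\{0\}\cup(1,\infty)$, and $2_N<\sum_ir_{i,j}\le2^*$. Here $\kappa(\rho)=2C_N\max_i\eta_i\rho_i^{4/N}$. So a ground state exists if and only if $2C_N\eta_i\rho_i^{4/N}<1$ for every $i$, and $\rho_i$ is unrestricted when $\eta_i=0$. The couplings may be Sobolev-critical, and some of the $\theta_i$ may vanish.

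In the setting of \cite{MS} one has $c_\infty=\frac1NS^{N/2}\min_i\theta_i^{1-N/2}$, so Theorem \ref{th:main} shows that \eqref{eq:MS2} always holds. For $K\ge2$ it is the smaller number $c_\infty$ that governs compactness, because a bubble can form in a single component. (Testing with such a bubble shows that the sum in \cite[Lemma B.1]{MS} should be a minimum. We do not use that lemma.)

None of (G1)--(G3) can be omitted. If $G=|u|^{2_N}$ and $\kappa(\rho)<1$, then $\cM\cap\cD=\emptyset$. If $G=|u|^{2^*}$ and $N\le4$, then $c=c_\infty$ is not attained, since the Sobolev extremals are not in $L^2$. For (G1) we have the following example.

\begin{Th}\label{th:ex}
For every $N\ge3$ there is an even $G\colon\R\to\R$ that satisfies (A0)--(A3) and (A5) with $\eta=\theta=0$ and has the following property. For every $\rho>0$, the infimum $c(\rho)$ equals $0$ and is not attained, and \eqref{eq:P} has no ground state.
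\end{Th}

For cooperative systems, however, constrained critical points persist without (G1).

\begin{Th}\label{th:nomono}
Let $G$ be cooperative and satisfy (G0) and (G3). Suppose that $g(u)=o(|u|)$ as $u\to0$, that $G(u)/|u|^{2_N}\to\infty$ as $|u|\to\infty$, and that $H\ge\alpha G$ for some $\alpha>0$. Assume one of the following:
\begin{itemize}
\item[(i)] $\alpha\ge\frac4N$ and $\kappa(\rho)<1$;
\item[(ii)] $2\eta\,C_N|\rho|^{4/N}<1$, with $\eta$ as in (A1).
\end{itemize}
Then \eqref{eq:P} has a nontrivial solution that satisfies \eqref{eq:KKT} and has radial, nonnegative, and radially nonincreasing components.
\end{Th}

The inequality $H\ge\alpha G$ is the classical Ambrosetti--Rabinowitz condition with an arbitrary exponent $2+\alpha>2$, whereas the method of \cite{Jeanjean} needs an exponent above $2_N$. For one equation with power-like behaviour at $0$ and at infinity, solutions without monotonicity were obtained by continuation in \cite{JZZ}. We do not know whether Theorem \ref{th:nomono} remains true for systems that are not cooperative or do not satisfy $H\ge\alpha G$.

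The results of \cite{MS} on normalized solutions now extend to the whole range of masses.

\begin{Cor}\label{cor}
(a) Let $(\lambda,u)$ be given by Theorem \ref{th:main} (a) or Theorem \ref{th:nomono}. If $H\le(2^*-2)G$, with strict inequality near $0$ except at $0$, then $\lambda\ne0$. In particular, $u$ is normalized if $K=1$.

(b) Let $N\in\{3,4\}$, let $G$ be cooperative, and let $(\lambda,u)$ be the radial solution given by either theorem. For each $i$, either $u_i=0$, or $u_i>0$, $\lambda_i>0$, and $|u_i|_2=\rho_i$.

(c) Let $N\in\{3,4\}$, let $G$ be cooperative and satisfy (G0)--(G3), and let $\kappa(\rho)<1$. Let $0\le W\in\cC^1(\R^K)$ be cooperative and homogeneous of degree $p\in(2_N,2^*)$, with $W(u)=0$ if and only if $u_1\cdots u_K=0$. Then for all large $\beta$ the problem with nonlinearity $G+\beta W$ has a positive normalized ground state.
\end{Cor}

In (c) one can take $W=|u_1|^{r_1}|u_2|^{r_2}$ for $K=2$, as in \cite[Theorem 1.3]{MS}, or $W=(\sum_i|u_i|^{-1})^{-p}$ for any $K$.

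The proof of Theorem \ref{th:main} keeps from \cite{BM,MS} the minimization over $\cM\cap\cD$ and the projection $u\mapsto u(R\,\cdot)$. It relies on the concavity of $J(s\star u)$ as a function of $s^2$, which yields the Euler--Lagrange equation even if $\cM$ is not a manifold. For Theorem \ref{th:nomono} we work in a cone of monotone radial functions, as Serra and Tilli \cite{SerraTilli} did for a Neumann problem. We impose the obstacle $u_i\le k$, which makes $J$ coercive, and prove estimates that do not depend on $k$.

\section{The proof}

Throughout this section (G0) and (G3) are assumed, and $C$ denotes positive constants that may change from line to line. For $v\in\R^K$ and $s,\sigma>0$ let
\begin{gather*}
\omega(v):=|v|^2+|v|^{2^*},\qquad F(v):=\frac N4H(v)-G(v),\\
G^s(v):=s^{-N-2}G(s^{N/2}v),\qquad\Gamma(\sigma,v):=\sigma^{-N/2}G(\sigma^{N/4}v).
\end{gather*}
Then
\begin{equation}\label{eq:fib}
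J(s\star u)=s^2\Bigl(\frac12|\nabla u|_2^2-\irn G^s(u)\,dx\Bigr),\qquad J(u)-\frac12M(u)=\irn F(u)\,dx.
\end{equation}
If $F\ge0$, then $G^s$ is nondecreasing in $s$, $G^s\to G_0$ as $s\to0^+$, and $G(v)\le C(|v|^{2_N}+|v|^{2^*})$. For $u\ne0$ we put
\[
\vp_u(\sigma):=J(\sqrt\sigma\star u)=\frac\sigma2|\nabla u|_2^2-\irn\Gamma(\sigma,u)\,dx,\qquad\hJ(u):=\sup_{s>0}J(s\star u).
\]

\begin{Lem}\label{lem:conv}
If (G1) holds, then $\Gamma(\cdot,v)$ is convex for every $v$, and
\[
0\le\frac4NG\le H\le C(|v|^{2_N}+|v|^{2^*}),\qquad\frac N2H=2^*G_\infty+o(|v|^{2^*})\ \text{ as }|v|\to\infty.
\]
For $u\ne0$ the function $\vp_u$ is concave, and $\sigma$ maximizes it if and only if $\sqrt\sigma\star u\in\cM$. In particular, $\hJ=J\ge0$ on $\cM$.
\end{Lem}

\begin{proof}
With $t=\sigma^{N/4}$ we have $\partial_\sigma\Gamma(\sigma,v)=\frac N4H(tv)/t^{2_N}$, so $\Gamma(\cdot,v)$ is convex. Since $\Gamma(0^+,v)=0$ by (G0), we get $G(v)=\Gamma(1,v)\le\partial_\sigma\Gamma(1,v)=\frac N4H(v)$. The upper bound on $H$ follows from (G1) if $|v|\le1$ and from (G0) if $|v|\ge1$.

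For fixed $\sigma$ we have $\Gamma(\sigma,v)=\sigma^{2^*/2}G_\infty(v)+o(|v|^{2^*})$. By convexity, $\frac N4H(v)$ lies between the left and right difference quotients of $\Gamma(\cdot,v)$ at $1$. Letting first $|v|\to\infty$ and then $\sigma\to1^\pm$, we obtain the asymptotics of $H$. The remaining claims follow from $2\sigma\vp_u'(\sigma)=M(\sqrt\sigma\star u)$ and \eqref{eq:fib}.
\end{proof}

\begin{Lem}\label{lem:split}
Let $(u^{(n)})\subset\cD$ be bounded in $H^1(\rn)^K$.

(a) Suppose that $u^{(n)}\not\to0$ in $L^{2_N}$. Then, up to a subsequence and translations, $u^{(n)}\weakto u\in\cD\setminus\{0\}$, $u^{(n)}\to u$ a.e., $u^{(n)}-u\in\cD$, and
\[
\irn\Phi(u^{(n)})-\Phi(u^{(n)}-u)\,dx\to\irn\Phi(u)\,dx
\]
for $\Phi=G^s$ with any $s>0$, and also for $\Phi=H$ if (G1) holds.

(b) Suppose that $u^{(n)}\to0$ in $L^{2_N}$ and that $|\nabla u^{(n)}|_2^2$ and $2^*\irn G(u^{(n)})\,dx$ have the same limit $Nd>0$. Then $\Theta>0$ and $d\ge c_\infty$.
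\end{Lem}

\begin{proof}
(a) The nonzero limit $u$ is provided by Lions' lemma \cite[Lemma I.1]{Lions}. For each $i$, either $u_i=0$ or $\limsup_n|u_i^{(n)}-u_i|_2^2\le\rho_i^2-|u_i|_2^2<\rho_i^2$. Hence $u^{(n)}-u\in\cD$ for large $n$.

For the splitting we follow Brezis and Lieb \cite{BL83}. The function $\Phi$ is continuous, is $o(|v|^2)$ at $0$, and differs from a multiple of $G_\infty$ by $o(|v|^{2^*})$ at infinity. Let $\eps>0$. Treating small, large, and intermediate $|a|$ separately, we find $\delta>0$ such that $|\Phi(a+b)-\Phi(a)|\le\eps\omega(a)$ whenever $|b|\le\delta|a|$. Since $|\Phi|\le C\omega$, it follows that
\[
|\Phi(a+b)-\Phi(a)-\Phi(b)|\le\eps\omega(a)+C_\eps\omega(b)\qquad\text{for all }a,b\in\R^K.
\]
By dominated convergence, the positive part of $|\Phi(u^{(n)})-\Phi(u^{(n)}-u)-\Phi(u)|-\eps\omega(u^{(n)}-u)$ tends to $0$ in $L^1$. As $\eps$ is arbitrary, the claim follows.

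(b) We have $|G-G_\infty|\le\eps\omega+C_\eps|v|^{2_N}$ for every $\eps>0$, and $2^*G_\infty\le\Theta|v|^{2^*}$. Thus \eqref{eq:GN} gives $Nd\le\Theta S^{-2^*/2}(Nd)^{2^*/2}$, which is the assertion.
\end{proof}

For $\ell>0$ we define
\[
\kappa_\ell:=\sup\Bigl\{\frac{2\irn G(u)\,dx}{|\nabla u|_2^2}:u\in\cD,\ 0<|\nabla u|_2\le\ell\Bigr\}.
\]
The next lemma needs an argument because $G^s$ need not converge to $G_0$ uniformly on the unit sphere.

\begin{Lem}\label{lem:kappa}
If $F\ge0$, then $\lim_{\ell\to0^+}\kappa_\ell=\kappa(\rho)$, and the supremum defining $\kappa(\rho)$ is attained.
\end{Lem}

\begin{proof}
By \eqref{eq:GN}, $\kappa_\ell$ is finite, and it is clearly nondecreasing in $\ell$. Let $\bar\kappa$ be its limit at $0$. Testing with $\ell\star w$ gives
\begin{equation}\label{eq:kl}
2\irn G^\ell(w)\,dx\le\kappa_\ell|\nabla w|_2^2\qquad\text{if }w\in\cD\text{ and }|\nabla w|_2\le1.
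\end{equation}
Since $G_0\le G^\ell$ and the quotient defining $\kappa(\rho)$ is invariant under $w\mapsto s\star w$, we get $\kappa(\rho)\le\bar\kappa$. We may therefore assume that $\bar\kappa>0$.

There are $s_n\to0^+$ and $w^{(n)}\in\cD$ with $|\nabla w^{(n)}|_2=1$ and $2\irn G^{s_n}(w^{(n)})\,dx\to\bar\kappa$. From $G^s(v)\le C(|v|^{2_N}+s^{2^*-2}|v|^{2^*})$ we see that $w^{(n)}\not\to0$ in $L^{2_N}$. Let $w\ne0$ be given by Lemma \ref{lem:split} (a). For fixed $\ell$ we apply \eqref{eq:kl} to $w^{(n)}-w$ and obtain
\[
\bar\kappa\le\liminf_n2\irn G^\ell(w^{(n)})\,dx\le2\irn G^\ell(w)\,dx+\kappa_\ell\bigl(1-|\nabla w|_2^2\bigr).
\]
As $\ell\to0^+$, this becomes $\bar\kappa|\nabla w|_2^2\le2\irn G_0(w)\,dx$, which proves both claims.
\end{proof}

\begin{Lem}\label{lem:minmax}
If (G1) and (G2) hold and $\kappa(\rho)<1$, then
\[
0<c=\inf_{\cD\setminus\{0\}}\hJ<\infty.
\]
Moreover, if $u\in\cD\setminus\{0\}$ and $\hJ(u)<\infty$, then the maximizers of $\vp_u$ form a nonempty compact interval in $(0,\infty)$.
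\end{Lem}

\begin{proof}
Choose $\ell$ with $\kappa_\ell<1$. For $u\in\cD\setminus\{0\}$ and $s=\ell/|\nabla u|_2$ we get $\hJ(u)\ge J(s\star u)\ge\frac12(1-\kappa_\ell)\ell^2$. Also $\vp_u(0^+)=0$. If $\irn G(s\star u)\,dx=0$ for all $s$, then $\hJ(u)=\infty$. Otherwise (G2), \eqref{eq:fib}, and monotone convergence give $\vp_u(\sigma)\to-\infty$ as $\sigma\to\infty$, so the maximizers form a nonempty compact interval. The latter case occurs for some $u\in\cD$ because $G\not\equiv0$. We conclude by Lemma \ref{lem:conv}.
\end{proof}

\begin{Lem}\label{lem:coerc}
If (G1) and (G2) hold, then every sequence in $\cM\cap\cD$ with bounded energy is bounded in $H^1(\rn)^K$.
\end{Lem}

\begin{proof}
We claim that for every $\eps>0$
\begin{equation}\label{eq:dom}
G\le\eps\omega+\eps G^s\quad\text{on }\R^K\text{ for all large }s.
\end{equation}
It suffices to show that $G^s/G\to\infty$ uniformly on $Z:=\{v\ne0:G(v)\ge\eps\omega(v)\}$. This set is closed by (G0). Choose $A\ge1$ such that $|G-G_\infty|\le\frac\eps3|v|^{2^*}$ for $|v|\ge A$. If $v\in Z$, $|v|\ge A$, and $s\ge1$, then
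\[
G^s(v)\ge s^{2^*-2}\Bigl(G_\infty(v)-\frac\eps3|v|^{2^*}\Bigr)\ge\frac\eps3s^{2^*-2}|v|^{2^*}\ge\frac\eps Cs^{2^*-2}G(v).
\]
On the compact set $Z\cap\{|v|\le A\}$ the continuous functions $G/G^s$ decrease to $0$ by (G2), and they do so uniformly by Dini's theorem. This proves \eqref{eq:dom}.

Now let $u^{(n)}\in\cM\cap\cD$ with $|\nabla u^{(n)}|_2\to\infty$. Fix $R>0$ and write $u^{(n)}=s_n\star z^{(n)}$ with $|\nabla z^{(n)}|_2=R$, so that $s_n\to\infty$. Since $J(u^{(n)})\ge0$, \eqref{eq:fib} gives $\irn G^{s_n}(z^{(n)})\,dx\le R^2/2$. Hence $\irn G(z^{(n)})\,dx\to0$ by \eqref{eq:dom}. Lemma \ref{lem:conv} yields $J(u^{(n)})\ge J(z^{(n)})\to R^2/2$. As $R$ is arbitrary, $J(u^{(n)})\to\infty$.
\end{proof}

We next show that the level $c_\infty$ is never reached. As in \cite{WeiWu}, the Aubin--Talenti function is cut off at a radius that grows as it concentrates. The resulting error is then smaller than the gain produced by any fixed interval of amplitudes on which $G>G_\infty$.

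\begin{Prop}\label{prop:level}
If $\Theta>0$, then there is a nonzero, nonnegative, radial, and radially nonincreasing $V\in\cC_0^\infty(\rn)$ such that $Ve\in\cD$ and $\hJ(Ve)<c_\infty$, where $e$ is as in (G3).
\end{Prop}

\begin{proof}
Let $U_\eps(x):=A\bigl(\eps/(\eps^2+|x|^2)\bigr)^{(N-2)/2}$, with $A>0$ chosen so that $-\Delta U_\eps=\Theta U_\eps^{2^*-1}$. Then $|\nabla U_\eps|_2^2=\Theta|U_\eps|_{2^*}^{2^*}=Nc_\infty$. Fix a smooth, radial, nonincreasing $\phi$ with $\phi=1$ for $|x|\le1$ and $\phi=0$ for $|x|\ge2$, and set
\[
V_\eps(x):=\phi(\eps^{2/3}x)U_\eps(x).
\]
Since $N\ge3$, we have $U_\eps^2\le A^2\eps|x|^{1-N}$. Hence $|V_\eps|_2^2\le C\eps^{1/3}$, and $V_\eps e\in\cD$ for small $\eps$.

The rescaling that preserves $|\nabla\cdot|_2$ and $|\cdot|_{2^*}$ turns $V_\eps$ into $\phi U_\delta$ with $\delta=\eps^{5/3}$. By the estimates of Brezis and Nirenberg \cite{BN}, both $|\nabla(\phi U_\delta)|_2^2$ and $\Theta|\phi U_\delta|_{2^*}^{2^*}$ equal $Nc_\infty+O(\delta^{N-2})$. As $\frac53(N-2)>\frac N2$, the function
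\[
h_\eps(s):=\frac{s^2}2|\nabla V_\eps|_2^2-\frac{s^{2^*}}{2^*}\Theta|V_\eps|_{2^*}^{2^*}
\]
satisfies
\begin{equation}\label{eq:h}
\max_{s>0}h_\eps(s)=c_\infty+o(\eps^{N/2}),\qquad\limsup_{\eps\to0^+}\ \sup_{s\notin[1/2,2]}h_\eps(s)<c_\infty.
\end{equation}
Put $q(t):=G(te)-G_\infty(te)\ge0$, so that
\[
J(s\star V_\eps e)=h_\eps(s)-s^{-N}\irn q(s^{N/2}V_\eps)\,dx.
\]
By (G3), $q$ has a positive minimum on some interval $[t_1,t_2]$ with $0<t_1<t_2$. The function $s^{N/2}U_\eps$ takes the value $t$ on the sphere
\[
|x|^2=\eps\bigl(As^{N/2}/t\bigr)^{2/(N-2)}-\eps^2.
\]
Therefore, for small $\eps$ and all $s\in[\frac12,2]$, we have $t_1\le s^{N/2}V_\eps\le t_2$ on an annulus of measure at least $\eps^{N/2}/C$. Thus $J(s\star V_\eps e)\le h_\eps(s)-\eps^{N/2}/C$ for these $s$, while $J(s\star V_\eps e)\le h_\eps(s)$ for all $s$. By \eqref{eq:h}, $V=V_\eps$ has the required properties for small $\eps$.
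\end{proof}

\begin{Lem}\label{lem:att}
If (G1) and (G2) hold and $\kappa(\rho)<1$, then $c<c_\infty$ and $c$ is attained.
\end{Lem}

\begin{proof}
The inequality follows from Lemma \ref{lem:minmax} and Proposition \ref{prop:level}. Let $v\in\cD\setminus\{0\}$ with $M(v)\le0$, and let $R^2:=1-M(v)/|\nabla v|_2^2\ge1$. Then $v(R\,\cdot)\in\cM\cap\cD$, so \eqref{eq:fib} gives
\begin{equation}\label{eq:proj}
\irn F(v)\,dx\ge c\Bigl(1-\frac{M(v)}{|\nabla v|_2^2}\Bigr)^{N/2}.
\end{equation}

Let $(u^{(n)})\subset\cM\cap\cD$ be a minimizing sequence. It is bounded by Lemma \ref{lem:coerc}. Suppose that $u^{(n)}\to0$ in $L^{2_N}$. By Lemma \ref{lem:conv}, $|\frac N2H-2^*G|\le\eps\omega+C_\eps|v|^{2_N}$ for every $\eps>0$. Hence $|\nabla u^{(n)}|_2^2=2^*\irn G(u^{(n)})\,dx+o(1)$, and both sides tend to $Nc$. Lemma \ref{lem:split} (b) then gives $c\ge c_\infty$, which is false.

So Lemma \ref{lem:split} (a) provides $u\in\cD\setminus\{0\}$ such that $v^{(n)}:=u^{(n)}-u\in\cD$ and
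\[
M(v^{(n)})\to-M(u),\qquad\irn F(v^{(n)})\,dx\to c-\irn F(u)\,dx.
\]
As $F\ge0$, the last limit lies in $[0,c]$. If $M(u)>0$, then \eqref{eq:proj} applied to the bounded sequence $v^{(n)}$ would make this limit larger than $c$. Hence $M(u)\le0$. Now \eqref{eq:proj} and $\irn F(u)\,dx\le c$ force $M(u)=0$ and $J(u)=c$.
\end{proof}

The next proof starts by differentiating a maximum, as in Danskin \cite{Danskin}. In general this yields only an averaged equation, but the convexity of $\Gamma$ turns it into a genuine one.

\begin{Lem}\label{lem:EL}
Let (G1) and (G2) hold, let $\kappa(\rho)<1$, and let $u\in\cD\setminus\{0\}$ with $\hJ(u)=c$. Then there are $s>0$ and $\lambda$ such that $J(s\star u)=c$ and $(\lambda,s\star u)$ satisfies \eqref{eq:P} and \eqref{eq:KKT}.
\end{Lem}

\begin{proof}
Let $[a,b]$ be the set of maximizers of $\vp_u$, and let $I:=\{i:|u_i|_2=\rho_i\}$. For $\psi\in\cC_0^\infty(\rn)^K$ set
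\[
T_\sigma(\psi):=\frac d{dt}\Big|_{t=0}\vp_{u+t\psi}(\sigma)=\irn\sigma\nabla u\cdot\nabla\psi-\langle\nabla_v\Gamma(\sigma,u),\psi\rangle\,dx.
\]

\emph{Claim 1. If $\tau\in[0,1]$ and $\sigma=(1-\tau)a+\tau b$, then $T_\sigma=(1-\tau)T_a+\tau T_b$.}
The $\cC^1$ function $D(v):=(1-\tau)\Gamma(a,v)+\tau\Gamma(b,v)-\Gamma(\sigma,v)$ is nonnegative on $\R^K$ by convexity. Since $\vp_u$ is constant on $[a,b]$, we have $\irn D(u)\,dx=0$. So $u(x)$ is a minimum point of $D$ for a.e.\ $x$. Thus $\nabla D(u)=0$ a.e., which proves the claim.

\emph{Claim 2. No $\psi$ satisfies $T_a(\psi)<0$, $T_b(\psi)<0$, and $\irn u_i\psi_i\,dx<0$ for all $i\in I$.}
Suppose that some $\psi$ does. Then $u+t\psi\in\cD\setminus\{0\}$ for small $t>0$. The function $f(t,\sigma):=\vp_{u+t\psi}(\sigma)$ and its derivative $\partial_tf$ are continuous, and $\partial_tf(0,\cdot)<0$ on $[a,b]$ by Claim 1. Hence there are $0<a'<a$ and $b'>b$ such that, for small $t>0$, $f(t,\cdot)<f(0,\cdot)\le c$ on $[a',b']$. For small $t$ we also have $\max\{f(t,a'),f(t,b')\}<f(t,a)$. So the concave function $f(t,\cdot)$ attains its maximum in $[a',b']$. Thus $\hJ(u+t\psi)<c$, contrary to Lemma \ref{lem:minmax}.

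\emph{Conclusion.} By Claim 2, the range of the linear map
\[
\psi\mapsto\Bigl(T_a(\psi),\,T_b(\psi),\,\Bigl(\irn u_i\psi_i\,dx\Bigr)_{i\in I}\Bigr)
\]
does not meet the open negative orthant. By separation, it is orthogonal to a nonzero vector $(\tau_1,\tau_2,(\lambda_i)_{i\in I})$ with nonnegative entries. Since $u_i\ne0$ for $i\in I$, we have $\tau_1+\tau_2>0$, and we may assume that $\tau_1+\tau_2=1$. Put $\lambda_i:=0$ for $i\notin I$ and $s^2:=\tau_1a+\tau_2b\in[a,b]$. By Claim 1,
\[
T_{s^2}(\psi)+\sum_{i=1}^K\lambda_i\irn u_i\psi_i\,dx=0\qquad\text{for all }\psi.
\]
This is the system for $s\star u$ tested with $s\star\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(a) Lemmas \ref{lem:minmax}, \ref{lem:att}, and \ref{lem:EL} give a solution with energy $c\in(0,c_\infty)$ that satisfies \eqref{eq:KKT}. It is a ground state because all nontrivial solutions lie in $\cM\cap\cD$.

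If $G$ is cooperative, then it is nonnegative and supermodular on $[0,\infty)^K$ and vanishes at $0$. For such integrands $\irn G(v)\,dx\le\irn G(v^*)\,dx$, where $v_i^*$ is the Schwarz rearrangement of $|v_i|$ \cite[Theorem 1]{BH}. Together with the P\'olya--Szeg\H o inequality, this gives $J(s\star u^*)\le J(s\star u)$ for all $s$. Hence $\hJ(u^*)=c$ for any minimizer $u$, and we apply Lemma \ref{lem:EL} to $u^*$.

(b) We have $\kappa(t\rho)=t^{4/N}\kappa(\rho)$. So $\rho':=\kappa(\rho)^{-N/4}\rho$ satisfies $\kappa(\rho')=1$ and $\cD(\rho')\subset\cD(\rho)$. For $0<t<1$, part (a) applied to $t\rho'$ gives a solution to \eqref{eq:P} with energy $c(t\rho')>0$. We show that $c(t\rho')\to0$ as $t\to1^-$.

By Lemma \ref{lem:kappa}, there is $w\in\cD(\rho')$ with $2\irn G_0(w)\,dx=|\nabla w|_2^2=1$. For $t\in[\frac12,1)$ we have $G^s(tw)\ge G^s(w/2)$, and $\irn G^s(w/2)\,dx\to\infty$ as $s\to\infty$ by (G2). So there is $s_0$, independent of $t$, such that $J(s\star tw)<0$ for $s\ge s_0$. Using \eqref{eq:fib} and $G^s\ge G_0$ for $s\le s_0$, we obtain
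\[
c(t\rho')\le\hJ(tw)\le\frac{s_0^2}2\bigl(t^2-t^{2_N}\bigr)\to0.
\]
Since $J\ge0$ on $\cM$, it follows that $c=0$.

Finally, if $u\in H^1(\rn)^K\setminus\{0\}$, then $\{0<|u|<\eps\}$ has positive measure for every $\eps>0$. So the additional condition gives $J(u)=\irn F(u)\,dx>0$ on $\cM$, and the last assertion follows.
\end{proof}

We turn to Theorem \ref{th:nomono} and assume its hypotheses until its proof is complete. There is $\ell>0$ with $\kappa_\ell<1$. In case (i) this follows from Lemma \ref{lem:kappa}, and in case (ii) from \eqref{eq:GN} and $G\le(\eta+\eps)|v|^{2_N}+C_\eps|v|^{2^*}$. Put $\delta:=\frac14(1-\kappa_\ell)\ell^2$. For integers $k\ge1$ let $\cK_k$ be the set of radial, radially nonincreasing $w\in H^1(\rn)$ with $0\le w\le k$, and let
\[
\cA_k:=\cD\cap(\cK_k)^K,\qquad J_k(u):=J(u)+\frac1{2k}|u|_2^2.
\]
The set $\cA_k$ is closed and convex in $X:=H^1_{\rm rad}(\rn)^K$, and $J_k\in\cC^1(X)$. We regard radial functions as functions of $r=|x|$.

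\begin{Lem}\label{lem:obst}
There is $d<c_\infty$ such that, for every large $k$, there exist $u=u^{(k)}\in\cA_k$ and numbers $\mu_i,a_i\ge0$ with the following properties:
\[
\delta\le c_k:=J_k(u)\le d,\qquad\mu_i\bigl(\rho_i^2-|u_i|_2^2\bigr)=0,\qquad u\in\cC^1\bigl((0,\infty)\bigr),
\]
and, with $\lambda_i:=\mu_i+1/k$,
\begin{equation}\label{eq:ode}
u_i=k\ \text{ on }(0,a_i),\qquad-u_i''-\frac{N-1}ru_i'+\lambda_iu_i=\partial_iG(u)\ \text{ on }(a_i,\infty).
\end{equation}
\end{Lem}

\begin{proof}
We use Szulkin's mountain pass theorem \cite[Theorem 3.2]{Szulkin} for $J_k$ plus the indicator function of $\cA_k$. It requires two conditions:
\begin{itemize}
\item[(1)] for some equivalent norm on $X$, $J_k\ge\delta$ on $\cA_k\cap\{\|u\|=\ell\}$, and $J_k(\bar u)\le0$ for some $\bar u\in\cA_k$ with $\|\bar u\|>\ell$;
\item[(2)] if $u^{(n)}\in\cA_k$, $J_k(u^{(n)})$ converges, $\eps_n\to0$, and $J_k'(u^{(n)})(v-u^{(n)})\ge-\eps_n\|v-u^{(n)}\|$ for all $v\in\cA_k$, then $(u^{(n)})$ has a convergent subsequence.
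\end{itemize}
It then gives $u\in\cA_k$ such that $J_k'(u)(v-u)\ge0$ for all $v\in\cA_k$, and $J_k(u)\ge\delta$ is the minimax value over the paths in $\cA_k$ from $0$ to $\bar u$.

Take $\|u\|^2:=|\nabla u|_2^2+\frac{\ell^2}{2|\rho|^2}|u|_2^2$. If $u\in\cD$ and $\|u\|=\ell$, then $\ell^2/2\le|\nabla u|_2^2\le\ell^2$, so $J_k(u)\ge J(u)\ge\delta$. By Fatou's lemma, $J(s\star z)\to-\infty$ as $s\to\infty$ for every $z\ne0$. We fix $z\in\cD\setminus\{0\}$ with nonnegative, radial, nonincreasing components in $\cC_0^\infty(\rn)$ and $0<\hJ(z)<c_\infty$. If $\Theta=0$, any such function will do. If $\Theta>0$, we use Proposition \ref{prop:level}, where $e\in[0,\infty)^K$ may be assumed by evenness.

Choose $s_0$ so small that $s_0^2|\nabla z|_2^2\le\hJ(z)$. Choose $s_1>s_0$ so large that $\bar u:=s_1\star z$ satisfies $J(\bar u)\le-|\rho|^2$ and $\|\bar u\|>\ell$. Join $0$ to $s_0\star z$ by a segment and continue along $s\star z$ up to $\bar u$. For large $k$ this path lies in $\cA_k$, and $J_k\le\hJ(z)+|\rho|^2/k$ on it. This gives (1) and the upper bound, with any $d\in(\hJ(z),c_\infty)$.

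Since $G\le C_k|v|^2$ on $[0,k]^K$, a sequence as in (2) is bounded. Along a subsequence it converges to some $u\in\cA_k$, weakly in $X$ and strongly in $L^{2_N}$ \cite{Strauss}. On $[0,k]^K$ we have $|g(v)|\le\eps|v|+C_{\eps,k}|v|^{2_N-1}$, so $\irn\langle g(u^{(n)}),u^{(n)}-u\rangle\,dx\to0$. Taking $v=u$ in (2), we get $u^{(n)}\to u$ in $X$.

The point $u$ given by the theorem minimizes the linear functional $J_k'(u)$ over the convex set $(\cK_k)^K$ under the convex constraints $|v_i|_2^2\le\rho_i^2$, which are strict at $v=0$. The Kuhn--Tucker theorem gives $\mu_i\ge0$ with $\mu_i(\rho_i^2-|u_i|_2^2)=0$ such that $u$ minimizes $J_k'(u)v+\frac12\sum_i\mu_i|v_i|_2^2$ over $(\cK_k)^K$. Differentiating along segments, we see that $u$ satisfies the hypothesis of Proposition \ref{prop:VI}, which yields the regularity and \eqref{eq:ode}.
\end{proof}

\begin{Lem}\label{lem:apriori}
For the functions of Lemma \ref{lem:obst}, put $L:=|\nabla u|_2$ and $\Lambda:=\sum_i\lambda_i|u_i|_2^2$. Then
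\begin{equation}\label{eq:poho}
\irn G(u)\,dx=\frac{L^2}{2^*}+\frac\Lambda2,\qquad c_k=\frac{L^2}N-\frac12\sum_{i=1}^K\mu_i\rho_i^2.
\end{equation}
Moreover, with $C$ independent of $k$, we have $a_i\le Ck^{-2/N}$, $L+|\lambda|\le C$, and
\begin{equation}\label{eq:tail}
\int_{|x|>2R}\sum_{i=1}^K\lambda_iu_i^2\,dx\le\frac{CL}R\qquad\text{for all }R>\max_ia_i.
\end{equation}
\end{Lem}

\begin{proof}
\emph{Step 1: pointwise bounds.} Let $E:=\frac12|u'|^2+G(u)-\frac12\sum_i\lambda_iu_i^2$. This function is continuous, and \eqref{eq:ode} gives $E'=-\frac{N-1}r|u'|^2$ except at the points $a_i$. Since $E$ is integrable over $\rn$, we get
\begin{equation}\label{eq:E}
0\le E(r)=(N-1)\int_r^\infty\frac{|u'(t)|^2}t\,dt\le CL^2r^{-N}.
\end{equation}
By Fubini's theorem, $\irn E\,dx=\frac{N-1}NL^2$, which is the first identity in \eqref{eq:poho}. The second one follows from it. As $c_k\ge\delta$, we deduce that $L^2\ge N\delta$ and $\lambda_i\le CL^2$. Monotonicity and $u\in\cD$ give the first of the bounds
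\begin{equation}\label{eq:pt}
|u(r)|\le Cr^{-N/2},\qquad|u'(r)|\le CLr^{-N/2}.
\end{equation}
The second one follows from \eqref{eq:E} and $|u'|^2\le2E+\sum_i\lambda_iu_i^2$. If $a_i>0$, then $k=u_i(a_i)\le Ca_i^{-N/2}$. Thus $a_i\le Ck^{-2/N}$.

\emph{Step 2: the gradient lives at scale $1/L$.} Let $w:=\sum_iu_i$. All components are nonincreasing, so $|u'|\le-w'$. By \eqref{eq:pt} and an integration by parts, for every $R>0$
\begin{equation}\label{eq:gtail}
\int_{|x|>R}|\nabla u|^2\,dx\le CL\int_R^\infty(-w')\,r^{N/2-1}\,dr\le\frac{CL}R.
\end{equation}
In the same way, $\int_{|x|<R}|\nabla u|^2\,dx\le CLR^{N/2-1}k$. Take $R=C_1/L$ with $C_1$ so large that the right-hand side of \eqref{eq:gtail} is at most $L^2/2$. We obtain $L^{N/2}\le Ck$, and hence
\begin{equation}\label{eq:a}
\max_ia_i\le C/L.
\end{equation}

\emph{Step 3: proof of \eqref{eq:tail}.} Let $R>\max_ia_i$. Take a smooth $0\le\phi\le1$ with $\phi=0$ for $|x|\le R$, $\phi=1$ for $|x|\ge2R$, and $|\nabla\phi|\le C/R$. We test \eqref{eq:ode} with $\phi u_i$ and then use $H\ge\alpha G$ and $E\ge0$:
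\begin{align*}
\irn\phi\Bigl(|\nabla u|^2+\sum_i\lambda_iu_i^2\Bigr)dx+\frac{CL}R&\ge(2+\alpha)\irn\phi\,G(u)\,dx\\
&\ge\Bigl(1+\frac\alpha2\Bigr)\irn\phi\Bigl(\sum_i\lambda_iu_i^2-|\nabla u|^2\Bigr)dx.
\end{align*}
Together with \eqref{eq:gtail}, this gives \eqref{eq:tail}.

\emph{Step 4: $L$ is bounded.} Suppose that $L\to\infty$ along a sequence of $k$. By \eqref{eq:poho}, $\Lambda\ge\frac2NL^2-2d$. By \eqref{eq:a}, we may use \eqref{eq:tail} with $R=C_2/L$ for a large fixed $C_2$. For $B:=\{|x|<2R\}$ and large $k$ we find $\int_B\sum_i\lambda_iu_i^2\,dx\ge L^2/N$. Since $\lambda_i\le CL^2$, this yields $\int_B|u|^2\,dx\ge1/C$. As $|B|=CL^{-N}$, H\"older's inequality gives $|u|_{2_N}^{2_N}\ge L^2/C$.

For every $T>0$ there is $C_T$ with $G(v)\ge T|v|^{2_N}-C_T|v|^2$. Therefore $L^{-2}\irn G(u)\,dx\to\infty$. This contradicts \eqref{eq:poho}, because $\Lambda\le CL^2$. So $L$ is bounded, and hence so is $\lambda$.
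\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nomono}]
By Lemma \ref{lem:apriori}, along a subsequence we have $\lambda^{(k)}\to\lambda\in[0,\infty)^K$, $c_k\to c_*\in[\delta,d]$, and $u^{(k)}\to u\in\cD$ weakly in $X$, a.e., and strongly in $L^{2_N}$ and $L^2_{\rm loc}$. The components of $u$ are nonnegative and nonincreasing. Since $a_i^{(k)}\to0$, the pair $(\lambda,u)$ solves the system in $\rn\setminus\{0\}$. It also solves it in $\rn$, because $\cC_0^\infty(\rn\setminus\{0\})$ is dense in $H^1(\rn)$. By \eqref{eq:tail},
\[
\lambda_i|u_i|_2^2=\lim_k\lambda_i^{(k)}|u_i^{(k)}|_2^2=\lim_k\mu_i^{(k)}\rho_i^2=\lambda_i\rho_i^2,
\]
so \eqref{eq:KKT} holds.

If $u=0$, then $\lambda=0$ by \eqref{eq:KKT}. In this case \eqref{eq:poho} shows that $|\nabla u^{(k)}|_2^2$ and $2^*\irn G(u^{(k)})\,dx$ both tend to $Nc_*$. Lemma \ref{lem:split} (b) gives $c_*\ge c_\infty>d$, a contradiction. Hence $u\ne0$.
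\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We follow the scheme of \cite{MS}.

(a) By \eqref{eq:NP}, $\frac2{N-2}\Lambda=\irn(2^*-2)G(u)-H(u)\,dx>0$. Now use \eqref{eq:KKT}.

(b) Let $e_i$ be the $i$-th coordinate vector. Since $G$ is cooperative and $G,H\ge0$, we have $\partial_iG(u)\ge\partial_iG(u_ie_i)\ge0$. By the strong maximum principle, $u_i=0$ or $u_i>0$. If $u_i>0$ and $\lambda_i=0$, then $u_i$ is superharmonic, so $u_i\ge|x|^{2-N}/C$ for $|x|\ge1$. For $N\le4$ this contradicts $u_i\in L^2$ (cf.\ \cite[Lemma A.2]{Ikoma}). Hence $\lambda_i>0$, and $|u_i|_2=\rho_i$ by \eqref{eq:KKT}.

(c) The function $G+\beta W$ is cooperative and satisfies (G0)--(G3) with the same $G_0$ and $G_\infty$. Let $c_\beta$ be its ground state level. Fix $w\in\cD$ with positive components. By Lemma \ref{lem:minmax},
\[
c_\beta\le\max_{s>0}\Bigl(\frac{s^2}2|\nabla w|_2^2-\beta s^{N(p-2)/2}\irn W(w)\,dx\Bigr)\to0\qquad\text{as }\beta\to\infty.
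\]
If a ground state $u$ has a zero component, then $W(s\star u)=0$ for all $s$. In that case $c_\beta=\hJ(u)\ge c>0$, where $\hJ$ and $c$ refer to $G$. This is impossible for large $\beta$, and (b) applies.
\end{proof}

\appendix

\section{A variational inequality for monotone functions}

The next result shows that, for cooperative systems, the monotonicity constraint produces no Lagrange multiplier.

\begin{Prop}\label{prop:VI}
Let $G\in\cC^1(\R^K)$ be cooperative with $g(v)=o(|v|)$ as $v\to0$. Let $\lambda\in\R^K$, $u\in(\cK_k)^K$, and $f_i:=\partial_iG(u)-\lambda_iu_i$. Suppose that
\[
\irn\nabla u_i\cdot\nabla(w-u_i)-f_i\,(w-u_i)\,dx\ge0\qquad\text{for all }w\in\cK_k\text{ and all }i.
\]
Then $u\in\cC^1((0,\infty))$ and \eqref{eq:ode} holds for some $a_i\in[0,\infty)$.
\end{Prop}

\begin{proof}
Fix $i$. By evenness, $f_i=0$ wherever $u_i=0$, so we may assume that $u_i\ne0$. The functions $u$ and $f_i$ are bounded and continuous on $[0,\infty)$. Put
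\[
p:=-u_i'\ge0,\qquad P(r):=\int_0^rf_i(t)t^{N-1}\,dt,\qquad Y:=r^{N-1}p-P.
\]
Let $\xi\in L^\infty(0,\infty)$ have compact support, with $p+\xi\ge0$ and $u_i(0)+\int_0^\infty\xi\,dr\le k$. Then $w(r):=u_i(r)+\int_r^\infty\xi\,dt$ belongs to $\cK_k$, and Fubini's theorem gives $\int_0^\infty Y\xi\,dr\ge0$.

Let $A,B$ be relatively compact subsets of $(0,\infty)$ of positive measure with $\inf_Ap>0$. Small positive multiples of $\mathbf 1_B/|B|-\mathbf 1_A/|A|$ are admissible choices of $\xi$. So there is a constant $\nu$ such that $Y\ge-\nu$ a.e., with equality a.e.\ on $\{p>0\}$. Small multiples of $-\mathbf 1_A$ show that $\nu\ge0$. If $u_i(0)<k$, small multiples of $\mathbf 1_B$ show that $\nu=0$. Consequently
\begin{equation}\label{eq:plus}
-r^{N-1}u_i'=\max\{P-\nu,0\},
\end{equation}
and in particular $u_i\in\cC^1((0,\infty))$.

Let $(a,b)$ be a connected component of $\{r>0:P(r)<\nu\}$, and suppose that $P(a)=\nu$. On $(a,b)$ the function $u_i$ is constant by \eqref{eq:plus}, and the other components are nonincreasing. Since $G$ is cooperative, $f_i$ is nonincreasing there. It takes negative values arbitrarily close to $a$, because $P<P(a)$ on $(a,b)$. Hence $f_i<0$ on $(a,b)$, so $P$ decreases there and $b=\infty$. But then $u_i=0$ on $(a,\infty)$, and so $f_i=0$ there, a contradiction.

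Thus $\{r>0:P(r)<\nu\}=(0,a_i)$ for some $a_i\ge0$. If $a_i>0$, then $\nu>0$, so $u_i=u_i(0)=k$ on $(0,a_i)$ and $a_i<\infty$. Differentiating \eqref{eq:plus} on $(a_i,\infty)$ completes the proof.
\end{proof}

\section{A nonlinearity without ground states}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Fix $0<\gamma<2^*-2_N$ and smooth functions $\chi_0,\zeta\colon\R\to[0,1]$ such that $\chi_0=1$ on $(-\infty,0]$, $\chi_0=0$ on $[1,\infty)$, and $\zeta\not\equiv0$ is supported in $(0,1)$. Given $\tau_1=1$ and $\tau_{j+1}\ge\tau_j+1$, set
\[
\chi:=\chi_0+\sum_{j\ge1}\zeta(\cdot-\tau_j),\qquad G(t):=|t|^{2_N}\exp\Bigl(\gamma\int_0^{\ln|t|}\chi(\tau)\,d\tau\Bigr),\qquad G(0):=0.
\]
Then $G(t)\le|t|^{2_N+\gamma}$, $G(t)/|t|^{2_N}\to\infty$ as $|t|\to\infty$, $H(t)=\bigl(\frac4N+\gamma\chi(\ln|t|)\bigr)G(t)$, and $|H'(t)|\le CG(t)/|t|$. Hence (A0)--(A3) and (A5) hold with $\eta=\theta=0$. Moreover, $F\ge0$ and $F(t)>0$ for $0<|t|\le1$, so $J>0$ on $\cM$. It therefore suffices to choose the $\tau_j$ so that there are nontrivial solutions $(\lambda_n,u_n)$ to $-\Delta u+\lambda u=g(u)$ with $|u_n|_2\to0$ and $J(u_n)\le1/n$.

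Suppose that $\tau_1,\dots,\tau_n$ have been chosen. Define $G_{[n]}$ like $G$, with the sum restricted to $j\le n$, and let $J_{[n]}$ be its energy. Then $G_{[n]}(t)\le\eta_n|t|^{2_N}$, with equality for $|t|\ge T_n:=e^{\tau_n+1}$, where
\[
\eta_n:=\exp\Bigl(\gamma\int_0^1(\chi_0+n\zeta)\,d\tau\Bigr)\to\infty.
\]
Define $m_n\to0$ by $2\eta_nC_Nm_n^{4/N}=1$. Let $Q>0$ be a radial optimizer for the second inequality in \eqref{eq:GN} with $|Q|_2=m_n$; see \cite{Weinstein}. Then $\frac12|\nabla Q|_2^2=\eta_n|Q|_{2_N}^{2_N}$, and therefore
\[
J_{[n]}(s\star Q)=\irn\eta_n|s\star Q|^{2_N}-G_{[n]}(s\star Q)\,dx\le\eta_nT_n^{4/N}\int_{\{Q\le T_ns^{-N/2}\}}Q^2\,dx\to0
\]
as $s\to\infty$ (a similar limit is used in \cite{CGIT}).

Since $G_{[n]}(t)\le|t|^{2_N+\gamma}$, the Gagliardo--Nirenberg inequality gives $\ell>0$ such that
\begin{equation}\label{eq:small}
\irn G_{[n]}(u)\,dx\le\frac14|\nabla u|_2^2\qquad\text{if }|u|_2\le m_n\text{ and }|\nabla u|_2\le\ell.
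\end{equation}
Take $s$ large and then $\vartheta<1$ close to $1$. The function $\vartheta(s\star Q)$ then belongs to
\[
\cA:=\Bigl\{u\in H^1_{\rm rad}(\rn):|u|_2\le\vartheta m_n,\ \irn G_{[n]}(u)\,dx\ge\frac{\ell^2}4\Bigr\}
\]
and has energy less than $\min\{1/n,\ell^2/4\}$. On $\cA$ we have $J_{[n]}(u)\ge\frac12(1-\vartheta^{4/N})|\nabla u|_2^2$. Since $H^1_{\rm rad}(\rn)$ embeds compactly in $L^{2_N}$, the functional $J_{[n]}$ attains its minimum over $\cA$ at some $u_n\ne0$.

If $\irn G_{[n]}(u_n)\,dx=\ell^2/4$, then \eqref{eq:small} gives $|\nabla u_n|_2\ge\ell$ and so $J_{[n]}(u_n)\ge\ell^2/4$, which is false. Hence $u_n$ is a local minimizer of $J_{[n]}$ among the radial functions with $|u|_2\le\vartheta m_n$. It therefore solves $-\Delta u_n+\lambda_nu_n=G_{[n]}'(u_n)$ for some $\lambda_n\in\R$. Being continuous, radial, and in $H^1(\rn)$, it is bounded.

We now choose $\tau_{n+1}\ge\tau_n+1$ with $e^{\tau_{n+1}}>|u_n|_\infty$. Whatever the later $\tau_j$ are, $G=G_{[n]}$ on $[-e^{\tau_{n+1}},e^{\tau_{n+1}}]$. So $u_n$ solves the equation with nonlinearity $G$, and it satisfies $|u_n|_2\le m_n$ and $J(u_n)\le1/n$.
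\end{proof}

\end{document}
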